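\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\PS}{\mathcal{P}(\mathcal{S})}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\code}{\mathsf{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\fr}{fr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{A Short Proof of the Coding Theorem for the Arbitrarily Varying
Multiple-Access Channel with Conferencing Encoders}
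\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Wiese and Boche on
arbitrarily varying multiple-access channels with conferencing encoders. If some
conferencing capacity is positive, then deterministic codes achieve the whole
random coding region unless the channel is symmetrizable, in which case they
achieve only the zero rate pair. The main step is a way to send one bit over a
non-symmetrizable channel: the input is a random square array, constant along its
rows or along its columns. Double counting shows that the receiver can tell
which. This replaces the positivity theorem of Csisz\'ar and Narayan. The proof
also does without compound channel coding theorems, robustification and the
method of types.
\end{abstract}

\section{Introduction}

In an Arbitrarily Varying Multiple-Access Channel (AV-MAC), two senders transmit
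to one receiver while the channel state changes in an unknown way from letter to
letter. The single-sender model goes back to Blackwell, Breiman and Thomasian
\cite{BBT}. The AV-MAC without cooperation was studied by Jahn \cite{J}, Gubner
\cite{G}, Ahlswede and Cai \cite{AC}, and Pereg and Steinberg \cite{PS}. Wiese and
Boche \cite{WB} let the senders hold a rate-limited conference in the sense of
Willems \cite{W}. They determined the random coding capacity region, and the
deterministic one whenever a conferencing capacity is positive.

The proof in \cite{WB} builds on two substantial coding theorems. The first is
that for the compound MAC with conferencing encoders \cite{WBBJ}, from which
Ahlswede's robustification \cite{A86} produces a random code for the AV-MAC. The
second is the theorem of Csisz\'ar and Narayan \cite{CN} that a non-symmetrizable
single-sender channel has positive capacity. It supplies the prefix code for
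Ahlswede's elimination technique \cite{A78}. The proof in \cite{CN} uses a decoder
which compares pairs of candidate codewords through joint types, and it needs
concentration bounds for dependent variables to select the codebook. The more
recent and streamlined treatment of Kosut and Kliewer \cite{KK} retains both
features.

We prove the results of \cite{WB} without either theorem. The central point is
that the elimination technique does not need a prefix code of positive rate. It
is enough to send single bits with a randomized encoder, and this can be done
explicitly. Arrange $m^2$ channel uses in a square and draw $m$ input letters at
random. Repeat them along the rows to send $0$, and along the columns to send $1$.
If an output array looked plausible for both bits, then counting its letters by
rows and by columns would symmetrize the channel. The randomness of this encoder
is later removed in the same step as that of the main code. The main code itself
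is analyzed directly on the AV-MAC, with four threshold tests that serve for all
states.

To our knowledge the array construction is new. The other ideas have known
sources. Ahlswede \cite{A78} characterized positive capacity by the existence of
two randomized block inputs whose possible output laws are separated, a viewpoint
also taken for classical-quantum channels in \cite{AB}. The arrays are an explicit
pair of such inputs. The averaging step that opens the proof of
Lemma~\ref{lem:bit} is from \cite{CN}. Minimax arguments and fixed decoding metrics
for unknown channels go back to \cite{BBT,St}. We use the superposition codebook of
Slepian and Wolf \cite{SW}, and the rate splitting and conditional independence
argument of Willems \cite{W}, as do \cite{WBBJ,WB}. The converse for symmetrizable
channels is Ericson's \cite{E}. All of these steps are proved below.

Section~\ref{sect:setting} states the theorems and the standard tools we use.
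Section~\ref{sect:direct} contains the direct parts and Section~\ref{sect:conv}
the converses. Section~\ref{sect:disc} compares the proof with the earlier one.
The Appendix checks that the rate region is closed.

\textit{Notation:} Logarithms have base $2$. We put $[1,m]:=\{1,\ldots,m\}$ and
$x^+:=\max(x,0)$. The simplex of distributions on $\St$ is $\PS$, and its vertices
are identified with the elements of $\St$.

\section{Problem Setting}\label{sect:setting}

\subsection{The Coding Theorems}

Fix finite input alphabets $\X,\Y$, a finite output alphabet $\Z$ and a finite
state set $\St$. Write $\A:=\X\times\Y$. The AV-MAC is given by transition
probabilities $W(z|a|s)$ with $z\in\Z$, $a\in\A$, $s\in\St$. Under the state
sequence $\bs\in\St^n$, the input $\ba\in\A^n$ produces $\bz\in\Z^n$ with
probability $\prod_{h=1}^nW(z_h|a_h|s_h)$. For $q\in\PS$ let
\[
  W(z|a|q):=\sum_sq(s)W(z|a|s).
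\]

\begin{defn}
Let $C_1,C_2\geq0$. In a \emph{deterministic code} of blocklength $n$, encoder
$\nu\in\{1,2\}$ holds a message from a set of size $M_\nu$. The encoders first
confer for finitely many rounds. In round $i$, encoder $\nu$ sends the other one a
symbol from a set of size $V_{\nu,i}$, determined by its message and the symbols it
received in earlier rounds. The products $V_\nu:=\prod_iV_{\nu,i}$ must satisfy
$\log V_\nu\leq nC_\nu$. The conference is \emph{non-iterative} if it has one
round. Each encoder then chooses its codeword, in $\X^n$ or $\Y^n$ respectively, as
a function of its message and the symbols it received. The decoder maps $\Z^n$ to
message pairs.

A \emph{random code} is a finite family of deterministic codes with the same
$n,M_1,M_2$, one of which is selected by a random index $G$ independent of the
messages.
\end{defn}

A code has \emph{average error} at most $\lambda$ if, for every fixed
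$\bs\in\St^n$, a uniformly distributed message pair is decoded wrongly with
probability at most $\lambda$. For a random code this probability includes the
choice of $G$.

\begin{defn}
A pair $(R_1,R_2)$ of nonnegative numbers is \emph{achievable} if for all
$\eps,\lambda>0$ and all large $n$ there is a code with average error at most
$\lambda$ and $\frac1n\log M_\nu\geq R_\nu-\eps$ for $\nu=1,2$. The achievable
pairs form the region $\C_d$ for deterministic codes and $\C_r$ for random codes.
\end{defn}

Let $\Pi$ be the set of distributions $p(u,x,y)=p_0(u)p_1(x|u)p_2(y|u)$, where $u$
ranges over an arbitrary finite set $\U$. Let $T=(U,X,Y)$ have law $p\in\Pi$, and
let $Z_q$ have law $W(\,\cdot\,|X,Y|q)$ given $T$. To treat four bounds at once,
put
\[
  B_1:=(U,Y),\quad B_2:=(U,X),\quad B_3:=U,
\]
let $B_4$ be constant, and define
\[
  J_t=J_t(p):=\min_{q\in\PS}I(T;Z_q|B_t),\qquad t\in[1,4].
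\]
The four informations are $I(X;Z_q|Y,U)$, $I(Y;Z_q|X,U)$, $I(X,Y;Z_q|U)$ and
$I(X,Y;Z_q)$. By the chain rule, $J_1,J_2\leq J_3$. Let $\R(p)$ consist of the
nonnegative pairs with
\begin{equation}\label{region}
\begin{aligned}
  R_1&\leq J_1+C_1,& R_1+R_2&\leq J_3+C_1+C_2,\\
  R_2&\leq J_2+C_2,& R_1+R_2&\leq J_4.
\end{aligned}
\end{equation}
Then $\C^*:=\bigcup_{p\in\Pi}\R(p)$ is the region called $\C^*(\St,C_1,C_2)$ in
\cite{WB}.

\begin{thm}[Wiese and Boche]\label{thm:rand}
For all $C_1,C_2\geq0$ we have $\C_r=\C^*$. Given $(R_1,R_2)\in\C^*$ and $\eps>0$,
there is a $\zeta>0$ such that for all large $n$ some random code has
$\frac1n\log M_\nu\geq R_\nu-\eps$ for $\nu=1,2$ and average error at most
$2^{-n\zeta}$. All its members use the same non-iterative conference.
\end{thm}

\begin{defn}[\cite{E,G}]
The channel is \emph{$(\X,\Y)$-symmetrizable} if there are distributions
$\sigma_a\in\PS$, $a\in\A$, with
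\[
  W(z|a|\sigma_b)=W(z|b|\sigma_a)\quad\text{for all }a,b\in\A,\ z\in\Z.
\]
\end{defn}

The main theorem is the following.

\begin{thm}[Wiese and Boche]\label{thm:det}
Let $\max(C_1,C_2)>0$. If the channel is not $(\X,\Y)$-symmetrizable, then
$\C_d=\C^*$, and non-iterative conferences suffice. If it is
$(\X,\Y)$-symmetrizable, then $\C_d=\{(0,0)\}$.
\end{thm}

\begin{rem}
We also obtain the converses in the sharper forms stated in \cite{WB}. There is a
weak converse for $\C^*$, for random and hence for deterministic codes. On a
symmetrizable channel, every deterministic code with $M_1M_2\geq2$ has average
error at least $1/4$.
\end{rem}

\subsection{Standard Tools}

Besides elementary properties of entropy and Fano's inequality \cite{CK}, we use
three general facts.

\emph{Hoeffding's inequality} \cite{H}: if $N$ independent random variables take
values in an interval of length $L$, then their average exceeds its expectation by
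$\theta>0$ or more with probability at most $e^{-2N\theta^2/L^2}$. The same bound
holds for downward deviations.

\emph{The minimax theorem} \cite{Si}: if $g$ is bilinear, $\mathcal Q$ and
$\mathcal F$ are nonempty convex subsets of Euclidean spaces, and $\mathcal Q$ is
compact, then
$\min_{q\in\mathcal Q}\sup_{f\in\mathcal F}g(q,f)
=\sup_{f\in\mathcal F}\min_{q\in\mathcal Q}g(q,f)$.

\emph{Carath\'eodory's theorem}, needed only in the Appendix: a convex combination
of points of $\mathbb R^d$ is a convex combination of at most $d+1$ of them.

\section{The Direct Parts}\label{sect:direct}

Subsection~\ref{sub:rand} proves the direct part of Theorem~\ref{thm:rand}.
Subsection~\ref{sub:bit} shows how to send one bit, and Subsection~\ref{sub:elim}
combines the two to prove the direct part of Theorem~\ref{thm:det}.

\subsection{A Random Code}\label{sub:rand}

Fix $p\in\Pi$. A \emph{$t$-score} is a real function $f(\tau,z)$, defined for
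$\tau$ in the support of $p$ and $z\in\Z$, such that
\begin{equation}\label{score}
  \EE\bigl[2^{f(T,z)}\bigm|B_t=b\bigr]\leq1
\end{equation}
for every $z$ and every $b$ of positive probability.

\begin{lem}\label{lem:score}
With the supremum taken over all $t$-scores,
\[
  J_t=\sup_f\min_{s\in\St}\EE f(T,Z_s).
\]
\end{lem}

\begin{proof}
Fix $q$, and let $P$ be the law of $(T,Z_q)$. Put
$r(\tau,z):=P(\tau|b,z)/P(\tau|b)$, where $b$ is the value of $B_t$ determined by
$\tau$, and put $r:=1$ if $P(b,z)=0$. Then $I(T;Z_q|B_t)=\EE\log r(T,Z_q)$. For any
$t$-score $f$, Jensen's inequality and \eqref{score} give
\[
  \EE\log\frac{2^{f(T,Z_q)}}{r(T,Z_q)}
  \leq\log\sum_{b,z}P(b,z)\sum_\tau P(\tau|b)2^{f(\tau,z)}\leq0.
\]
On the other hand, $\log(\theta+(1-\theta)r)$ is a $t$-score for $0<\theta<1$, with
expectation at least $I(T;Z_q|B_t)+\log(1-\theta)$. Hence
$I(T;Z_q|B_t)=\sup_f\EE f(T,Z_q)$. The $t$-scores form a convex set, and
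$\EE f(T,Z_q)$ is bilinear in $(q,f)$. Now apply the minimax theorem, and note that
a linear function on $\PS$ attains its minimum at a vertex.
\end{proof}

Let $(R_1,R_2)\in\R(p)$ and $\eps>0$, and put $\delta:=\eps/7$. Choose $t$-scores
$f_t$ with
\begin{equation}\label{good}
  \EE f_t(T,Z_s)\geq J_t-\delta\qquad(s\in\St,\ t\in[1,4]).
\end{equation}

\emph{Conference.} Split message $\nu$ into a shared part of nominal rate
$\min(R_\nu,C_\nu)$ and a private part of nominal rate $\rho_\nu:=(R_\nu-C_\nu)^+$.
By \eqref{region} and $J_1,J_2\leq J_3$,
\begin{equation}\label{split}
  \rho_1\leq J_1,\ \ \rho_2\leq J_2,\ \ \rho_1+\rho_2\leq J_3,\ \ R_1+R_2\leq J_4.
\end{equation}
A part of nominal rate $\rho$ is given $\lfloor2^{n(\rho-3\delta)^+}\rfloor$
values. Thus $\frac1n\log M_\nu\geq R_\nu-\eps$ for large $n$. The encoders exchange
the shared parts, which is an admissible non-iterative conference. Write a message
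pair as $\mu=(i,j,k)$, where $i$ comprises both shared parts and $j,k$ are the
private parts.

\emph{Coding.} Draw independent words $\bu_i$ with law $p_0^n$. Given these, draw
independent words $\bx_{ij}$ with law $p_1^n(\cdot|\bu_i)$ and $\by_{ik}$ with law
$p_2^n(\cdot|\bu_i)$. This codebook is the index $G$. The encoders send $\bx_{ij}$
and $\by_{ik}$. Let $\tau_{\mu,h}$ be the $h$-th letter of
$(\bu_i,\bx_{ij},\by_{ik})$. On output $\bz$, say that $\mu$ \emph{passes} if
\begin{equation}\label{test}
  \sum_{h=1}^nf_t(\tau_{\mu,h},z_h)\geq n(J_t-2\delta)\quad\text{for all }t\in[1,4].
\end{equation}
The decoder outputs the first $\mu$ that passes, or a fixed one if none does.

\emph{Error.} Fix $\bs$ and the transmitted $\mu$. The summands in \eqref{test} are
independent and bounded, and satisfy \eqref{good} whatever the states are. By
Hoeffding's inequality, $\mu$ fails with probability at most $4e^{-\kappa n}$, where
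$\kappa>0$ depends only on $\delta$ and the scores.

Sort the competitors $\mu'\neq\mu$ into four classes. In class 1 only $j$ differs,
in class 2 only $k$, in class 3 both $j$ and $k$ but not $i$, and in class 4 the
index $i$ differs. Let $\mu'$ be in class $t$, and condition on $(\tau_{\mu,h})_h$
and $\bz$. Then the letters $\tau_{\mu',h}$ are independent, and the $h$-th has the
law of $T$ given the value of $B_t$ in $\tau_{\mu,h}$. By \eqref{score},
\[
  \EE\,2^{\sum_hf_t(\tau_{\mu',h},z_h)}\leq1,
\]
so by Markov's inequality $\mu'$ passes with probability at most
$2^{-n(J_t-2\delta)}$.

By \eqref{split}, the parts that can vary within class $t$ take at most
$2^{n(J_t-3\delta)^+}$ values jointly, and one of these belongs to $\mu$. So the
class is empty or has at most $2^{n(J_t-3\delta)}$ members. Altogether the error
probability is at most $4e^{-\kappa n}+4\cdot2^{-n\delta}$. This proves the direct
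part of Theorem~\ref{thm:rand}.

\subsection{One Bit: Rows or Columns}\label{sub:bit}

Index $m^2$ channel uses by the cells $(i,j)$ of an $m\times m$ array. Given a
\emph{seed} $(a_1,\ldots,a_m)\in\A^m$, the input in cell $(i,j)$ is
\begin{equation}\label{array}
  a_i\ \text{ to send the bit }0,\qquad a_j\ \text{ to send the bit }1.
\end{equation}
The receiver does not know the seed.

\begin{lem}\label{lem:bit}
Suppose that the channel is not $(\X,\Y)$-symmetrizable. Then there is a $c>0$ such
that for all large $m$ some map $\varphi:\Z^{m\times m}\to\{0,1\}$ has the
following property. For either bit and every array of states, if the seed is
uniform on $\A^m$, then $\varphi$ returns the wrong bit with probability at most
$e^{-cm}$.
\end{lem}

\begin{proof}
Define
\[
  \eta:=\min_{\sigma,\sigma'}\,\max_{a,b,z}\,
  \bigl|W(z|a|\sigma_b)-W(z|b|\sigma'_a)\bigr|,
\]
where $\sigma,\sigma'$ range over the compact set $\PS^\A$. If $\eta$ were $0$, we
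would have $W(z|a|\sigma_b)=W(z|b|\sigma'_a)$ for all $a,b,z$. Exchanging $a$ and
$b$ gives $W(z|a|\sigma'_b)=W(z|b|\sigma_a)$, so $(\sigma+\sigma')/2$ would
symmetrize the channel. Hence $0<\eta\leq1$.

For an output array and a nonempty set $F$ of cells, let $\fr(z,F)$ be the fraction
of cells of $F$ that contain $z$. Call the array \emph{row-like} if its rows can be
partitioned into nonempty classes $I_a$, $a\in\A$, and its columns can be assigned
distributions $q_j\in\PS$, so that
\begin{equation}\label{row}
  \bigl|\fr(z,I_a\times\{j\})-W(z|a|q_j)\bigr|<\eta/2\quad\text{for all }a,j,z.
\end{equation}
Let $\varphi$ be $0$ on row-like arrays and $1$ on all others.

\emph{An array and its transpose cannot both be row-like.} Otherwise, in addition
to \eqref{row}, there are column classes $I'_b$ and distributions $q'_i$ with
\begin{equation}\label{col}
  \bigl|\fr(z,\{i\}\times I'_b)-W(z|b|q'_i)\bigr|<\eta/2\quad\text{for all }b,i,z.
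\end{equation}
Let $\sigma_b$ be the average of $q_j$ over $j\in I'_b$, and $\sigma'_a$ the average
of $q'_i$ over $i\in I_a$. Average \eqref{row} over $j\in I'_b$ and \eqref{col} over
$i\in I_a$. This shows that the single number $\fr(z,I_a\times I'_b)$ differs by less
than $\eta/2$ from both $W(z|a|\sigma_b)$ and $W(z|b|\sigma'_a)$. As this holds for
all $a,b,z$, it contradicts the definition of $\eta$.

\emph{If $0$ is sent, the output is row-like with high probability.} Take
$I_a:=\{i:a_i=a\}$, and let $q_j$ be the empirical distribution of the states in
column $j$. Let $N_j(a,z)$ count the rows $i$ with $(a_i,z_{ij})=(a,z)$. For fixed
$j$ these $m$ pairs are independent, and
\[
  \EE N_j(a,z)=\frac m{|\A|}W(z|a|q_j),\qquad\EE|I_a|=\frac m{|\A|}.
\]
Put $\theta:=\eta/(6|\A|)$. By Hoeffding's inequality, all the counts $N_j(a,z)$ and
$|I_a|$ are within $\theta m$ of their expectations, except with probability at most
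\begin{equation}\label{biterr}
  2|\A|(m|\Z|+1)e^{-2m\theta^2}.
\end{equation}
In that case $|I_a|\geq5m/(6|\A|)>0$ and
\[
  \left|\frac{N_j(a,z)}{|I_a|}-W(z|a|q_j)\right|
  \leq\frac{2\theta m}{|I_a|}\leq\frac{2\eta}5,
\]
so \eqref{row} holds.

If $1$ is sent, the same argument shows that the transposed output is row-like,
except with probability at most \eqref{biterr}. Then the output itself is not
row-like. The lemma follows with $c=\theta^2$.
\end{proof}

\subsection{Removing the Randomness}\label{sub:elim}

Assume that the channel is not $(\X,\Y)$-symmetrizable and, by symmetry, that
$C_1>0$. Fix $(R_1,R_2)\in\C^*$ and $\eps,\lambda>0$. For a large blocklength $n$
put
\[
  \ell:=\lfloor2\log n\rfloor,\quad m:=\lfloor n^{1/3}\rfloor,\quad n':=n-\ell m^2.
\]
Independently for each $\gamma\in\{0,1\}^\ell$, draw a uniform seed
$\ba^\gamma\in\A^m$ and a member $\code^\gamma$ of the random code of blocklength
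$n'$ from Subsection~\ref{sub:rand}. Every outcome of these draws defines a
deterministic code of blocklength $n$, as follows.

The message of encoder 1 is a pair $(\gamma,\mu_1)$, and that of encoder 2 is
$\mu_2$, where $\mu_1,\mu_2$ are messages of the random code. The encoders hold the
conference of the random code, which does not depend on $\gamma$. In the same round,
encoder 1 also reveals $\gamma$. This is admissible because
$\ell+n'C_1\leq nC_1$ as soon as $m^2C_1\geq1$. Both encoders now know $\gamma$.
They send its $\ell$ bits in $\ell$ arrays \eqref{array}, all with the seed
$\ba^\gamma$, each encoder supplying its own component of the letters. Then they
send $(\mu_1,\mu_2)$ with $\code^\gamma$. The receiver applies $\varphi$ to each
array to get an estimate $\hat\gamma$, and decodes the last $n'$ letters with
$\code^{\hat\gamma}$. Since $n'/n\to1$, the rates are at least $R_\nu-2\eps$ for
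large $n$.

Fix $\bs\in\St^n$. Let $e_\gamma(\bs)\in[0,1]$ be the error probability given
$\gamma$, averaged over $(\mu_1,\mu_2)$. An error occurs exactly if
$\hat\gamma\neq\gamma$ or the decoder of $\code^\gamma$ fails. Since $\varphi$ is
fixed, $e_\gamma(\bs)$ depends only on the draw $(\ba^\gamma,\code^\gamma)$. So the
variables $e_\gamma(\bs)$ are independent. By Lemma~\ref{lem:bit} and the union
bound,
\[
  \EE\,e_\gamma(\bs)\leq\ell e^{-cm}+2^{-n'\zeta}\leq\lambda/2
\]
for large $n$, uniformly in $\bs$. As $2^\ell\geq n^2/2$, Hoeffding's inequality
gives
\[
  \Pr\Bigl[\,2^{-\ell}\sum_\gamma e_\gamma(\bs)>\lambda
  \text{ for some }\bs\Bigr]\leq|\St|^ne^{-n^2\lambda^2/4}.
\]
This is less than $1$ for large $n$. Hence some outcome is a deterministic code with
average error at most $\lambda$, which proves the direct part of
Theorem~\ref{thm:det}.

\begin{rem}
Starting from a random code without conferencing, the construction has
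$V_1\leq n^2$ and $V_2=1$. This recovers the observation in \cite{WB} that, on a
non-symmetrizable channel, $2\log n$ conference bits suffice to achieve the region
$\C^*$ belonging to $C_1=C_2=0$.
\end{rem}

\section{The Converses}\label{sect:conv}

\subsection{Random Codes}

Consider a random code with average error at most $\lambda<1$. Let $K=(K_1,K_2)$ be
the uniform message pair and $X^n,Y^n$ the codewords. Let $D$ consist of $G$ and all
conference symbols.

Once the earlier symbols are prescribed, prescribing a conference symbol restricts
only the message of its sender. So the message pairs compatible with a value of $D$
form a product set, and $K_1,K_2$ are independent given $D$. Moreover, $X^n$ is a
function of $(D,K_1)$ and $Y^n$ is a function of $(D,K_2)$. Let $Q$ be uniform on
$[1,n]$ and independent of everything else. Then
\[
  T=(U,X,Y):=\bigl((D,Q),X_Q,Y_Q\bigr)
\]
has a law $p\in\Pi$, which depends only on the code.

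Define
\[
  E_1:=(D,K_2),\ \ E_2:=(D,K_1),\ \ E_3:=D,\ \ E_4:=G.
\]
Each $E_t$ contains $G$ and is a function of $(G,K)$, and $B_t$ is a function of
$(E_t,Q)$. Given $G$, the symbols sent by encoder $\nu$ take at most $2^{nC_\nu}$
values. Together with $G$ and the other message they determine $D$. Therefore
\begin{equation}\label{lower}
\begin{aligned}
  H(K|E_\nu)&\geq\log M_\nu-nC_\nu\qquad(\nu=1,2),\\
  H(K|E_3)&\geq\log M_1M_2-n(C_1+C_2),\\
  H(K|E_4)&=\log M_1M_2.
\end{aligned}
\end{equation}

Now fix $q\in\PS$ and draw the states i.i.d.\ from $q$, independently of $(G,K,Q)$.
Call the output $Z^n$, and put $Z:=Z_Q$. Then $Z$ has law $W(\,\cdot\,|X,Y|q)$ given
$T$. The error probability is still at most $\lambda$, so by Fano's inequality
\[
  H(K|Z^n,E_t)\leq\Delta:=1+\lambda\log M_1M_2.
\]
Consequently,
\begin{align*}
  H(K|E_t)-\Delta&\leq H(Z^n|E_t)-H(Z^n|G,K)\\
  &\leq nH(Z|E_t,Q)-nH(Z|T)\\
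  &\leq nI(T;Z|B_t).
\end{align*}
Minimizing over $q$ gives $H(K|E_t)\leq nJ_t(p)+\Delta$. By \eqref{lower}, the rates
of the code satisfy each inequality of \eqref{region} up to an additive $\Delta/n$.
Hence the pair with coordinates $\frac1n(\log M_\nu-\Delta)^+$ lies in $\R(p)$.

The case $t=4$ also gives $\log M_1M_2\leq n\log|\Z|+\Delta$, and so
\[
  \frac\Delta n\leq\frac{1/n+\lambda\log|\Z|}{1-\lambda}.
\]
Thus a code whose rate pair is at distance at least $\eps$ from $\C^*$ has, for
large $n$, an average error bounded below by a positive constant $\lambda(\eps)$.
This is the weak converse. It follows that $\C_r$ lies in the closure of $\C^*$,
which equals $\C^*$ by the Appendix. This completes the proof of
Theorem~\ref{thm:rand}.

\subsection{Deterministic Codes}

Since $\C_d\subset\C_r=\C^*$, only the symmetrizable case remains. Let $\sigma$
symmetrize the channel, and consider a code with $M:=M_1M_2\geq2$ message pairs.
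Let $\ba_\mu\in\A^n$ be the input and $F_\mu$ the decoding set of the pair $\mu$.
Suppose that $\mu$ is sent and the states are drawn independently, the $h$-th from
$\sigma_{a_{\mu',h}}$. The output law
\[
  P_{\mu\mu'}(\bz)=\prod_{h=1}^nW(z_h|a_{\mu,h}|\sigma_{a_{\mu',h}})
\]
is symmetric in $\mu$ and $\mu'$. For $\mu\neq\mu'$ the decoding sets are disjoint,
so $P_{\mu\mu'}(F_\mu^c)+P_{\mu'\mu}(F_{\mu'}^c)\geq1$. Summing over unordered pairs,
\[
  \frac1{M^2}\sum_{\mu,\mu'}P_{\mu\mu'}(F_\mu^c)\geq\frac{M-1}{2M}\geq\frac14.
\]
The left side is the average error under a random state sequence independent of
$\mu$. So some fixed $\bs$ causes an average error of at least $1/4$. Hence
$\C_d=\{(0,0)\}$, and Theorem~\ref{thm:det} is proved.

\section{Discussion and Conclusion}\label{sect:disc}

The proof keeps Ahlswede's scheme of a short prefix that names the code to be used,
and it simplifies both components of that scheme.

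For the main block, Lemma~\ref{lem:score} gives tests whose expectations are large
under each individual state. Additivity then handles all state sequences at once.
This is why neither a compound channel theorem nor robustification is needed.

For the prefix, Lemma~\ref{lem:bit} takes the place of the Csisz\'ar--Narayan
theorem. The symmetrizability condition concerns pairs of input letters. In
\cite{CN} these pairs arise from two competing codewords, so the codebook has to
control their joint type with every state sequence. In an array, every row meets
every column, so all pairs of letters occur automatically. Only averages of
independent variables remain to be estimated. The receiver never needs the seeds,
and so they can be fixed together with the codebooks by a single union bound.

With $|\Y|=1$ and $C_2=0$, the argument also proves the single-sender capacity
theorem of \cite{CN} for channels without constraints. It does not cover the state
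constraints treated in \cite{CN,KK,PS}, under which an adversary could concentrate
its budget on the prefix. Nor does it cover deterministic codes for $C_1=C_2=0$,
where the encoders cannot agree on $\gamma$. That case is outside
Theorem~\ref{thm:det} and is treated in \cite{AC,PS}.

\appendix

We show that $\C^*$ is closed. Put $d:=|\X||\Y|+3|\St|$. We claim that for every
$p\in\Pi$ and $\delta>0$ there is a $p'\in\Pi$ with $\U=[1,d+1]$ and
$J_t(p')\geq J_t(p)-\delta$ for all $t$.

Choose scores $f_1,f_2,f_3$ as in \eqref{good}. To each $u$ with $p_0(u)>0$ attach
the vector in $\mathbb R^d$ with entries $p_1(x|u)p_2(y|u)$ for $(x,y)\in\A$, and
$\EE[f_t(T,Z_s)|U=u]$ for $t\leq3$ and $s\in\St$. By Carath\'eodory's theorem, some
distribution $p_0'$ on at most $d+1$ of these $u$ gives this vector the same mean as
$p_0$ does. Let $p':=p_0'p_1p_2$. The law of $(X,Y)$ is unchanged, and hence so is
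$J_4$. For $t\leq3$ the variable $B_t$ contains $U$, so $f_t$ is still a $t$-score
for $p'$, with the same expectations. Lemma~\ref{lem:score} now gives
$J_t(p')\geq J_t(p)-\delta$. Relabeling $\U$ proves the claim.

Let pairs $R^{(k)}\in\R(p^{(k)})$ converge to $R$. Apply the claim to $p^{(k)}$ with
$\delta=1/k$. The resulting distributions lie in a compact subset of $\Pi$, so a
subsequence converges to some $p\in\Pi$. On this subset each $J_t$ is continuous,
being the minimum over $\PS$ of a jointly continuous function. Passing to the limit
in \eqref{region} gives $R\in\R(p)$.

\end{document}
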